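# Spin blockade in few-electron boxes to all orders in the tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-temperature transport through a quantum box whose ground states with $N$ and $N+1$ electrons differ in spin by more than $1/2$. A selection rule removes the corresponding conductance peak in lowest order in the coupling to the leads. We prove that, at weak but finite coupling and for arbitrary interactions in the box, the peak is absent in the exact solution. It is replaced by a first-order quantum phase transition, at which the charge of the box jumps. The jump occurs whenever $(\Delta S_z)^2+1/4$ exceeds the number of channels per spin. For one or two channels this is exactly the selection rule. For single-mode leads with proportional couplings, the conductance is of fourth order in the tunneling amplitude throughout the transition. For nondegenerate ground states it steps from the cotunneling value of one Coulomb valley to that of the next.

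&nbsp;

Correlations in a small box can make the spins of successive ground states differ by more than $1/2$. Palacios, Martin-Moreno and Tejedor [1] found such a case, between three and four electrons, for a square box in a magnetic field. They concluded that the conductance peak disappears because its spectral weight vanishes. This spin blockade was later studied with rate equations and exact diagonalization [2], and it has been observed [3]. The argument leaves out correlations between the box and the leads, which can reverse such a conclusion at zero temperature. An attractive Anderson impurity has no spectral weight between its two competing ground states, yet it shows a peak of full height [4]. Our purpose is to prove that the spin blockade survives these correlations, and to find what takes the place of the peak.

The mechanism is the orthogonality catastrophe, which suppresses tunneling when its exponent exceeds one [5]. Scaling arguments and the numerical renormalization group have used it to predict abrupt charging in other dots [6], and level crossings are known numerically in two-level dots [7]. The rigorous proofs of such localization known to us rest on a positive path measure, that of a long-range Ising chain [8]. Tunneling amplitudes of an interacting box in a field have arbitrary phases, so we give an operator argument that needs no such measure.

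The box has finitely many orbitals, with annihilation operators $d_{i\sigma}$, charges $Q_\sigma=\sum_i d^\dagger_{i\sigma}d_{i\sigma}$ and $N=Q_\uparrow+Q_\downarrow$. Its Hamiltonian $H_b$ is any Hermitian operator commuting with both charges. The leads supply $k$ channels per spin, unfolded into right-moving fields $\psi_{\alpha\sigma}(y)$ of unit velocity. Their Hamiltonian $H_l\ge0$ acts on the Fock space built on the Fermi sea $|0\rangle$. With gate voltage $\epsilon$,

$$H=H_b-\epsilon N+H_l+V-E_g(\epsilon),\qquad V=\lambda\sum_{i\alpha\sigma}\psi^\dagger_{\alpha\sigma}(v_{i\alpha\sigma})\,d_{i\sigma}+{\rm h.c.}\tag{1}$$

Here $\psi^\dagger(v)=\int v\psi^\dagger dy$, and the $v$'s are fixed square-integrable functions supported in $[-1,1]$. The ground-state energy $E_g$ is subtracted so that the spectrum starts at zero.

We write $\hat f(p)=\int fe^{-ipy}dy$, $f_\tau(y)=f(y-\tau)$, $O(\tau)=e^{iH\tau}Oe^{-iH\tau}$ and $O[w]_E=\int w(s)\,O(s/E)\,ds$. The normal-ordered lead density of spin $\sigma$, smeared with a real function $f$, is $\rho_\sigma(f)$. Its variance in $|0\rangle$ is $(k/4\pi^2)\int_0^\infty p|\hat f|^2dp$. A lead operator $O$ has translates $O_\tau=e^{-iH_l\tau}Oe^{iH_l\tau}$, which define incoming and outgoing operators:

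$$O^{\rm in/out}=\lim_{\tau\to\mp\infty}O_\tau(\tau),\qquad \frac{d}{d\tau}O_\tau(\tau)=i[V,O_\tau](\tau).\tag{2}$$

Each of the two families has the commutation relations and the time evolution of the free leads.

Since $H$ need not have a ground state in Fock space, we call a *zero-temperature state* any limit $\omega$ of unit vectors $\xi_j$ whose maximal energy tends to zero. The limit is taken on the $C^*$-algebra of the fermion operators. In its own (GNS) representation, $\omega$ is a zero-energy vector $\Omega$ of a Hamiltonian $\mathsf H\ge0$. Let $P_0$ project on the kernel of $\mathsf H$. Every unit vector in the range of $P_0$ is again a zero-temperature state. Indeed, it is a limit of vectors $O[w]_E\Omega$ with $\hat w$ compactly supported and $E\to0$, and $O[w]_E\xi_j$ then has vanishing energy.

We first derive an exact expression for the conductance. As in [1], the left and right couplings are proportional. We take single-mode leads, so that only one combination of them couples to the box and $k=1$. The Meir–Wingreen formula [9] reads

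$$G=\frac{e^2}{h}\,\kappa\sum_\sigma\mathcal T_\sigma(0),\qquad \mathcal T_\sigma(p)=-{\rm Im\,tr}\,[\Gamma G^r_\sigma](p),$$

where $\kappa=4\Gamma_L\Gamma_R/(\Gamma_L+\Gamma_R)^2$ and $\Gamma$ is the matrix of half-widths. By $\mathcal T_\sigma(0)$ we mean the limit of the mean over a shrinking symmetric window. According to (2), $\delta(g)=\psi_\sigma^\dagger(g)^{\rm out}-\psi_\sigma^\dagger(g)^{\rm in}$ is a time integral of the $d^\dagger_{i\sigma}$, and

$$\int|\hat g(p)|^2\,\mathcal T_\sigma(p)\,\frac{dp}{2\pi}=\tfrac14\,\omega\big(\{\delta(g),\delta(g)^\dagger\}\big).\tag{3}$$

In particular $0\le\mathcal T_\sigma\le1$. We shall show that

$$\mathcal T_\sigma(0)=\langle\Omega,\sin^2(\pi n_\sigma)\,\Omega\rangle,\qquad n_\sigma=P_0(Q_\sigma+D_\sigma)P_0,\tag{4}$$

where $D_\sigma=\lambda\sum_i\psi_\sigma^\dagger(iyv_{i\sigma})d_{i\sigma}+{\rm h.c.}$ This is the Friedel–Langreth sum rule [10]. We need it without a Fermi-liquid assumption, and derive it with the Lorentzian pulses of Levitov and coworkers [11].

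Let $\theta(y)$ go smoothly from $0$ to $2\pi$. On even operators, the gauge transformation $\psi_\sigma^\dagger(f)\to\psi_\sigma^\dagger(e^{i\theta}f)$ is implemented by an odd unitary $U$. It lies in the von Neumann algebra of any interval containing the support of $\theta'$ [12]. For $\theta=\pi+2\arctan y$, the factor $e^{i\theta}=(y-i)/(y+i)$ adds exactly one orbital to the sea:

$$U|0\rangle=\psi_\sigma^\dagger(g)|0\rangle,\qquad g=\pi^{-1/2}(y+i)^{-1}.$$

Cutting off the $1/y$ tails of $\theta$ at $|y|\sim y_0$ multiplies $U$ by $e^{-i\rho_\sigma(f)}$, with $\|\rho_\sigma(f)|0\rangle\|=O(1/y_0)$. So for any $\gamma>0$ we can take $\theta'$ compactly supported and $\|(U-\psi_\sigma^\dagger(g))|0\rangle\|<\gamma$. We then dilate $\theta$ and $g$ by a large factor $\ell$, which preserves this bound.

To transfer the bound to $\omega$, let $O$ be an even operator in the von Neumann algebra of a bounded interval $I$ of the lead. We claim that the expectations of $O^{\rm in}$ and $O^{\rm out}$ in $\xi_j$ tend to $\langle0|O|0\rangle$. For polynomials in the fields this holds because the incoming and outgoing annihilators of particles and holes lower the energy, and so annihilate $\Omega$.

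For general $O$, choose a period $y_1$ and a real $s\in C_c^\infty$ with $s=1$ on $I$ and $\sum_ns(y+ny_1)^2=1$. The modes $y_1^{-1/2}s(y)e^{2\pi iny/y_1}$ are orthonormal, and their closed span contains $L^2(I)$ [13]. The $n$th mode has momentum $2\pi n/y_1$, up to rapidly decaying tails. By Bessel's inequality, the mean number of particles with $n>n_0$ and holes with $n<-n_0$ is at most $C(1+\langle H_l\rangle)/n_0$. Freezing these modes turns $O$ into a polynomial and changes its expectation by $O(n_0^{-1/2})$, uniformly for bounded $\langle H_l\rangle$. The limits (2) are reached at a finite $\tau$ independent of $n_0$, and $e^{-iH\tau}\xi_j$ has bounded $\langle H_l\rangle$. The claim follows. Therefore $\|\delta(g)\Omega\|$ is within $2\gamma$ of $\lim_j\|(U^{\rm out}-U^{\rm in})\xi_j\|$.

Next put $\tilde U_\tau=U_\tau e^{i\theta(-\tau)Q_\sigma}$. Because $e^{2\pi iQ_\sigma}=1$, the operator $\tilde U_\tau(\tau)$ equals $U^{\rm in}$ at early times and $U^{\rm out}$ at late times. The conjugate $\tilde U_\tau^\dagger V\tilde U_\tau$ is $V$ with $v_{i\sigma}(y)$ multiplied by $e^{-i[\theta(y-\tau)-\theta(-\tau)]}$. Hence $U^{\rm out}=U^{\rm in}\,\mathcal U(\infty)$, where the unitary $\mathcal U$ lies in the $C^*$-algebra and solves

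$$\mathcal U'=-i\,\mathcal U\,\big[\theta'(-\tau)(Q_\sigma+D_\sigma)(\tau)+O(\ell^{-2})\big],\qquad\mathcal U(-\infty)=1 .$$

The bracket vanishes outside a time interval of length $O(\ell)$. For $\zeta(\tau)=e^{-i\theta(-\tau)n_\sigma}\Omega$ we get

$$(\mathcal U\zeta)'=-i\theta'(-\tau)\,\mathcal U\,e^{i\mathsf H\tau}(1-P_0)(Q_\sigma+D_\sigma)\zeta+O(\ell^{-2}).$$

As in the gapless adiabatic theorem [14], we split the right side at an energy $\mu$. The part with $\mathsf H>\mu$ integrates by parts to $O(1/\ell)$. The integral of the rest vanishes with $\mu$, uniformly in $\ell$, because $\zeta$ ranges over a compact set. Thus $\mathcal U(\infty)\Omega\to e^{-2\pi in_\sigma}\Omega$.

Since $\delta(g)^\dagger\Omega=0$ and $\gamma$ is arbitrary, (3) shows that $\int_0^\infty2\ell e^{-2\ell p}\mathcal T_\sigma\,dp$ tends to the right side of (4). Replacing $\theta$ by $-\theta$ treats $p<0$. Karamata's Tauberian theorem converts these exponential windows into sharp ones, which proves (4).

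Equation (4) shows what is at stake. If the $n_\sigma$ were numbers moving continuously from one valley to the next, they would cross half-integers. There would then be peaks of full height, whatever the spectral weights.

We now turn to a blockaded box. Suppose that at $\epsilon=0$ the ground states of $H_b$ lie in exactly two charge sectors, $Q^A$ and $Q^B$, with $N^B=N^A+1$. Degeneracy inside each sector is allowed. Choose $\epsilon_0,\Delta>0$ so that, for $|\epsilon|\le\epsilon_0$, all other sectors lie at least $\Delta$ above both. Define

$$q=Q^B-Q^A=\big(\tfrac12+\Delta S_z,\ \tfrac12-\Delta S_z\big),\qquad x=\frac{|q|^2}{2k}=\frac{(\Delta S_z)^2+1/4}{k}.$$

For the transition of [1], with Zeeman splitting, $Q^A=(3,0)$, $Q^B=(2,2)$ and $x=5/(2k)$.

Our main result is the following. *Let $x>1$. For every sufficiently small $\lambda>0$ there is a gate voltage $\epsilon_c=O(\lambda^2)$ such that, uniformly for $|\epsilon|\le\epsilon_0$:*

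*(i) In every zero-temperature state, $Q=Q^A$ with probability $1-O(\lambda^2)$ if $\epsilon<\epsilon_c$, and $Q=Q^B$ with probability $1-O(\lambda^2)$ if $\epsilon>\epsilon_c$. The charge $-dE_g/d\epsilon$ jumps by $1+O(\lambda^2)$ at $\epsilon_c$.*

*(ii) For $k=1$, $G\le C\lambda^4e^2/h$ at every $\epsilon$, including $\epsilon_c$.*

*(iii) If in addition each of the two sectors has a single lowest state, $|A\rangle$ and $|B\rangle$, then for $\epsilon<\epsilon_c$*

$$G=\frac{e^2}{h}\,\frac{\kappa\lambda^4}{4}\sum_\sigma(a^A_\sigma)^2+o(\lambda^4),\qquad a^A_\sigma=\langle A|\,c_\sigma H_A^{-1}c_\sigma^\dagger-c_\sigma^\dagger H_A^{-1}c_\sigma\,|A\rangle .\tag{5}$$

*Here $c_\sigma=\sum_i\hat v_{i\sigma}(0)d_{i\sigma}$, and $H_A$ is $H_b-\epsilon N$ measured from the energy of $|A\rangle$. For $\epsilon>\epsilon_c$ the same holds with $B$ in place of $A$.*

The proof constructs, at lower and lower energies, a two-valued operator that tells $A$ from $B$ and is better and better conserved. No constant below depends on $\lambda$, $\epsilon$ or the energy scale. Put

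$$\nu=\frac{q\cdot(Q-Q^A)}{|q|^2}-\frac12,\qquad\rho(f)=\sum_\sigma\frac{q_\sigma\rho_\sigma(f)}{|q|^2},\qquad X(f)=\rho(f)+f(0)\,\nu .$$

Then $\nu=-1/2$ in sector $A$ and $\nu=1/2$ in sector $B$. The density obeys $[\rho(f),\rho(g)]=-(i/4\pi x)\int fg'$.

For $\ell\ge1$, let $\mathcal N(\ell)$ be the von Neumann algebra of operators that act on the box and on $|y|\le\ell$, and conserve the number of electrons of each spin. The Dyson series shows that $O\in\mathcal N(\ell)$ implies $O(\tau)\in\mathcal N(\ell+|\tau|)$. If $f$ is constant on $[-\ell,\ell]$, then $X(f)$ generates a global gauge transformation there, and so commutes with $\mathcal N(\ell)$.

Fix $\beta>0$ with $1+\beta<x$, and an integer $m\ge\max(2,x/\beta)$. At the scale $E=1/\ell$ put $\Lambda=1+H/E$. To any $Y\in\mathcal N(\ell)$ with $Y=Y^\dagger$ and $Y^2=1$ we attach two numbers,

$$t=\sup_{|\tau|\le\ell}\|(Y(\tau)-Y)\Lambda^{-2m}\|,\qquad\eta=\|\Lambda^{-m}(\nu-\tfrac12Y)\Lambda^{-m}\|.$$

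The first measures how well $Y$ is conserved, and the second how well it follows the charge. We assume $t,\eta,\lambda\le1$. By telescoping,

$$\|(Y(\tau)-Y)\Lambda^{-2m}\|\le(1+E|\tau|)\,t\quad\text{for all }\tau.\tag{6}$$

For Hermitian $O$, the three-lines theorem gives $\|\Lambda^{-m}O\Lambda^{-m}\|\le\|O\Lambda^{-2m}\|$. Powers of $\Lambda$ are moved with

$$\Lambda^jO\Lambda^{-j}=\sum_i\binom ji({\rm ad}_\Lambda^iO)\,\Lambda^{-i}.\tag{7}$$

For Schwartz $w$ we have ${\rm ad}_\Lambda O[w]_E=iO[w']_E$. Applying (7) to the averages of $O$ and of $\Lambda^{-m}O\Lambda^{-m}$ gives, for $j\ge0$,

$$\|\Lambda^jO[w]_E\Lambda^{-j}\|\le C_{j,w}\|O\|,\qquad\|\Lambda^jO[w]_E\Lambda^{-j-2m}\|\le C_{j,w}\|\Lambda^{-m}O\Lambda^{-m}\|.\tag{8}$$

The first step is to show that a local charge with a logarithmic cutoff is nearly Gaussian. We need a real, even Schwartz function $\chi$ with $\chi=1$ on $[-2,2]$ and $\hat\chi=0$ on $[-1,1]$. To construct it, take smooth even cutoffs $\chi_1(y)$ and $\chi_2(p)$, compactly supported, valued in $[0,1]$ and equal to 1 on those intervals. The operator $\chi_1\chi_2$ is compact. Its norm is less than one, since no nonzero function is compactly supported in both $y$ and $p$. Solve $u_0=\chi_1+\chi_1\chi_2u_0$ and take

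$$\chi=(1-\chi_2)u_0=\chi_1-(1-\chi_1)\chi_2u_0 .$$

For large $L$ define $h(y)=L^{-1}\int_0^L\chi(e^{-s}y)\,ds$. With $\Xi(p)=\int_p^\infty\hat\chi$, which equals $\pi$ on $[0,1]$,

$$\hat h(p)=\frac{\Xi(p)-\Xi(e^Lp)}{Lp}\quad(p>0).$$

Thus $h=1$ on $[-2,2]$, $\hat h=0$ for $|p|\le e^{-L}$, and

$$\Sigma:=\frac1{8\pi^2x}\int_0^\infty p|\hat h|^2dp=\frac1{8xL}+O(L^{-2}).\tag{9}$$

The probability density proportional to $p|\hat h|^2$ on $p>0$ has each moment bounded uniformly in $L$. From here on, $C_L$ may depend on $L$ and $C$ may not.

Let $\phi(f)=\rho(f)^{\rm in}$. For Schwartz $f$ it differs from $\rho(f)$ by a bounded operator, by (2), and it satisfies $[H,\phi(f)]=-i\phi(f')$. Conjugating $H\ge0$ with $e^{\pm i\rho(f)}$, for real $f$, gives

$$\pm\rho(f')\le H+\frac1{8\pi x}\int f'^2+C\lambda\sup_{[-1,1]}|f| .$$

Apply this to $f_\tau$, evolve by $\tau$ and let $\tau\to-\infty$. The result is $\pm\phi(f')\le H+\int f'^2/(8\pi x)$. Put $h^E(y)=h(Ey)$. Since $h$ is the derivative of a Schwartz function, we obtain $\pm\phi(h^E)\le C_L\Lambda$, and likewise for each derivative of $h$. By (7),

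$$\|\Lambda^j\phi(h^E)\Lambda^{-j-2}\|\le C_{j,L}.\tag{10}$$

Integrating the derivative of $X((h^E)_\tau)(\tau)$ over $\tau<0$ gives the exact decomposition

$$X(h^E)=\phi(h^E)+\nu[w]_E+F(h^E),\qquad F(f)=\int_{-\infty}^0i[V,X(f_\tau)](\tau)\,d\tau .$$

Here $w(s)=h'(s)$ for $s<0$ and $w=0$ otherwise, so $w$ is Schwartz and $\int w=1$. Since $\|[V,X(f)]\|\le C\lambda\int_{-1}^1|f'|$, we have $\|F(f)\|\le C\lambda\|f'\|_1$. Also $i[H,F(f)]=F(f')$ when $f$ is constant on $[-1,1]$. Therefore, by (7) and (8),

$$Z:=X(h^E)-\tfrac12Y[w]_E=\phi(h^E)+R,\qquad\|\Lambda^jR\Lambda^{-j-2m}\|\le C_{j,L}(\eta+\lambda).\tag{11}$$

Let $P$ project on $H<e^{-L}E$, and let $\xi$ be a unit vector in its range. Splitting $h$ into negative and positive frequencies gives $\phi(h^E)=b+b^\dagger$ with $[b,b^\dagger]=\Sigma$. The operator $b$ lowers the energy by at least $e^{-L}E$, so it annihilates $\xi$, as do its time translates. Hence

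$$\|\phi(h^E)^j\xi\|^2=(2j-1)!!\,\Sigma^j\le j!\,(2\Sigma)^j.$$

The vectors $b^{\dagger n}\xi$ with different $n$ remain orthogonal after applying powers of $H$. In $b^{\dagger n}\xi$, the quantity $H/E$ is distributed as its value in $\xi$ plus $n$ independent variables with density proportional to $p|\hat h|^2$. Minkowski's inequality gives $\|\Lambda^{2m}b^{\dagger n}\xi\|\le(2+Cn)^{2m}\|b^{\dagger n}\xi\|$.

Set $r=\lfloor1/(4\Sigma)\rfloor=2xL+O(1)$. For $j\le r$, equations (10) and (11) now yield

$$\begin{aligned}\|Z^j\xi\|&\le\sqrt{j!\,(2\Sigma)^j}+C_L(\eta+\lambda),\\ \|\Lambda^{2m}Z^j\xi\|&\le CL^{2m}\sqrt{j!\,(2\Sigma)^j}+C_L(\eta+\lambda).\end{aligned}\tag{12}$$

The second step is the orthogonality catastrophe. For $J=Y(\ell)-Y$ we claim that

$$\|PJP\|\le t\,\big[CL^{2m+1}e^{-xL}+C_L(\eta+\lambda+t)\big].\tag{13}$$

Let $T=\frac14(1+Y)J(1-Y)$, which belongs to $\mathcal N(2\ell)$. From $Y^2=Y(\ell)^2=1$ we get

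$$JY=-Y(\ell)J,\qquad J=T+T^\dagger-\tfrac12J^2Y .$$

The first identity shows that $\|T\zeta\|$, $\|T^\dagger\zeta\|$ and $\|JY\zeta\|$ are at most $\|J\zeta\|$ for any vector $\zeta$. The second then gives $\|PJP\|\le2\|PTP\|+Ct^2$.

Now $[X(h^E),T]=0$ by locality, and $[Y,T]=2T$. So, as forms on smooth vectors of $H$,

$$[Z,T]=-T+T_1,\qquad T_1=\tfrac12\big[Y-Y[w]_E,\,T\big].$$

By (6), $\|\Lambda^{-2m}T_1\Lambda^{-2m}\|\le C_Lt^2$. Iterating $r$ times,

$${\rm ad}_Z^rT=(-1)^rT+\sum_{i<r}(-1)^{r-1-i}\,{\rm ad}_Z^iT_1 .$$

For unit vectors $\xi,\xi'$ in the range of $P$, this and (12) imply

$$|\langle\xi,T\xi'\rangle|\le t\sum_j\binom rj\|Z^j\xi\|\,\|\Lambda^{2m}Z^{r-j}\xi'\|+C_Lt^2 .$$

We insert (12). By the Cauchy–Schwarz inequality and Stirling's formula, the Gaussian terms sum to

$$(2\Sigma)^{r/2}\sqrt{r!}\,\sum_j\binom rj^{1/2}\le(4\Sigma)^{r/2}\sqrt{(r+1)!}\le Cr\,e^{-r/2}\le CLe^{-xL}.$$

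This proves (13).

The third step lowers the scale. Put $M=e^{\beta L}$, $K=Me^L$, $\ell'=K\ell$, $E'=E/K$ and $\Lambda'=1+H/E'$. Then $\Lambda\le\Lambda'$, and $\Lambda/\Lambda'\le2/M$ on the range of $1-P$. Fix a smooth probability density $u$ supported in $[-\frac14,\frac14]$. In the spirit of the dressing of operators by time averaging [15], define

$$S=\Big(\frac1\ell\int_0^\ell Y(s)\,ds\Big)[u]_{E'},\qquad Y'={\rm sign}\,S,$$

with ${\rm sign}\,0=1$. Both operators belong to $\mathcal N(\ell')$, and $\|S\|\le1$. The time derivative of $S$ is $J[u]_{E'}/\ell$. For $|\tau|\le\ell'$, equation (8) at the scale $E'$ gives

$$\|(S(\tau)-S)\Lambda'^{-2m}\|\le CK\|\Lambda'^{-m}J\Lambda'^{-m}\|\le CK\big(\|PJP\|+tM^{-m}\big).\tag{14}$$

The error made in taking the sign is controlled by $W=1-S^2$, since $|Y'-S|\le W$. Now $S$ is an average of the $Y(\tau)$ over a time interval shorter than $\ell'$, and $W$ is the same average of $(Y(\tau)-S)^2$. So (6) gives $\|W^{1/2}\Lambda^{-2m}\|\le2Kt$, and in particular

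$$\|W(1-P)\Lambda'^{-2m}\|\le CKtM^{-2m}.$$

For a unit vector $\xi$ in the range of $P$, put $\zeta=W\xi$. By (8), $\|\Lambda^{4m}\zeta\|\le C_L$. Therefore

$$\|\zeta\|^2=\langle W^{1/2}\zeta,W^{1/2}\xi\rangle\le C_Lt^2\|\Lambda^{2m}\zeta\|\le C_Lt^2\|\zeta\|^{1/2},$$

so that $\|WP\|\le C_Lt^{4/3}$.

Let $t'$ and $\eta'$ be the numbers attached to $Y'$ at the scale $E'$. Combining the last two estimates with (13), (14) and $M^{-m}\le e^{-xL}$, we find

$$t'\le t\,\big[CL^{2m+1}e^{-(x-1-\beta)L}+C_L(\eta+\lambda+t^{1/3})\big].$$

Since $x>1+\beta$, we can fix $L$ so that the first term in the bracket is at most $1/4$. There is then a constant $c_0>0$ such that $\eta+\lambda+t^{1/3}\le c_0$ implies

$$t'\le t/2,\qquad\|(Y'-Y)\Lambda^{-2m}\|\le4Kt,\qquad\eta'\le\eta+2Kt.\tag{15}$$

The second bound adds the estimates $2Kt$ for $Y'-S$ and for $S-Y$. The third follows from the second.

It remains to start the iteration. Let $\Pi$ project on the charge sectors other than $A$ and $B$. Let $H_0=H_b-\epsilon N+H_l$, measured from its lowest energy, so that $H_0\ge\Delta\Pi$. The energy $E_g$ is at most that lowest energy.

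The condition $x>1$ forces $|q_\uparrow|+|q_\downarrow|\ge3$. In particular $(1-\Pi)V(1-\Pi)=0$, so $|\langle\xi,V\xi\rangle|\le2\|V\|\,\|\Pi\xi\|$ for unit $\xi$. For small $\lambda$ it follows that

$$H\ge\tfrac12H_0-C\lambda^2,\qquad\Pi\xi=(\Pi H\Pi)^{-1}\big(\Pi H\xi-V(1-\Pi)\xi\big),\tag{16}$$

where the inverse has norm at most $2/\Delta$. Choose the initial scale $E_0=\sqrt\lambda$. Using the second relation twice gives $\|\Pi\Lambda_0^{-2}\|\le C\lambda$.

Let $Y_0=1$ on sector $B$ and on the sectors that differ from it by one electron, and $Y_0=-1$ elsewhere. Then

$$[V,Y_0]=[V,Y_0]\,\Pi,\qquad\nu-\tfrac12Y_0=\Pi(\nu-\tfrac12Y_0)\Pi .$$

Hence $t_0\le C\lambda^{3/2}$ and $\eta_0\le C\lambda^2$. For small $\lambda$, (15) can therefore be iterated indefinitely. It gives $t_n\le2^{-n}t_0$ and $\|(Y_n-Y_0)\Lambda_n^{-2m}\|\le8Kt_0$.

Given any $\tau$, choose $n$ with $\ell_n\ge|\tau|$ and apply these bounds to the vectors $\xi_j$. In the representation of any zero-temperature state we obtain

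$$\|(Y_0(\tau)-Y_0)P_0\|\le C\lambda^{3/2}\quad\text{for all }\tau.\tag{17}$$

Thus the box keeps the memory of its sector for arbitrarily long times.

Statement (i) now follows. Averaging (17) over $\tau$ gives $\|(1-P_0)Y_0P_0\|\le C\lambda^{3/2}$. So $\bar Y=P_0Y_0P_0$ has its spectrum on the range of $P_0$ within $C\lambda^3$ of $\pm1$. Also $\|\Pi P_0\|\le C\lambda$ by (16). Every unit vector in the negative subspace of $\bar Y$ therefore has $Q=Q^A$ with probability $1-O(\lambda^2)$. The same holds for the positive subspace and $Q^B$.

Say that phase $A$, or $B$, occurs at $\epsilon$ if the corresponding subspace is nonzero for some zero-temperature state. At least one phase occurs at each $\epsilon$. The first relation in (16) excludes $B$ for $\epsilon<-C\lambda^2$ and $A$ for $\epsilon>C\lambda^2$. For any zero-temperature state $\omega$ at $\epsilon$, the variational principle gives

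$$E_g(\epsilon')\le E_g(\epsilon)-(\epsilon'-\epsilon)\,\omega(N).$$

So $\omega(N)$ is nondecreasing in $\epsilon$, and if $B$ occurs at $\epsilon$, then $A$ occurs at no larger gate voltage. Let $\epsilon_c$ be the infimum of the voltages at which $B$ occurs. Only $A$ occurs below it and only $B$ above it. The same inequality gives the jump in the slope of the concave function $E_g$.

For the conductance, write $Q_\sigma=Q^A_\sigma+\frac12q_\sigma(1+Y_0)+\tilde Q_\sigma$, where $\tilde Q_\sigma=\Pi\tilde Q_\sigma\Pi$. Then

$$n_\sigma=Q_\sigma^A+\tfrac12q_\sigma(1+\bar Y)+P_0(\tilde Q_\sigma+D_\sigma)P_0 .$$

The first two terms together have spectrum within $O(\lambda^3)$ of the integers. The last term is $O(\lambda^2)$, because $\|\Pi P_0\|\le C\lambda$, $\|D_\sigma\|\le C\lambda$ and $(1-\Pi)D_\sigma(1-\Pi)=0$. Equation (4) then gives (ii).

For (iii), let $\epsilon<\epsilon_c$ and $\xi=\xi_j$ with $j$ large. By (i) and (16),

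$$(1-\Pi)\xi=|A\rangle\otimes\zeta+O(\lambda),\qquad\Pi\xi=-H_0^{-1}V\,|A\rangle\otimes\zeta+O(\lambda^2),$$

where $\zeta$ is a lead vector with $\langle\zeta,H_l\zeta\rangle=O(\lambda^2)$. As $\lambda\to0$, we have $e^{iH_l\tau}\zeta-\zeta\to0$ for each $\tau$. The annihilator of any fixed particle or hole orbital also tends to zero on $\zeta$. We may therefore replace $\zeta$ by $|0\rangle$ in the expectation of $\tilde Q_\sigma+D_\sigma$, with error $o(\lambda^2)$. With $c(p)=\sum_i\hat v_{i\sigma}(p)d_{i\sigma}$, the result is

$$\frac{\lambda^2}{2\pi}\int_{-\infty}^0\partial_p\langle A|c(p)(H_A-p)^{-1}c(p)^\dagger|A\rangle\,dp+\frac{\lambda^2}{2\pi}\int_0^\infty\partial_p\langle A|c(p)^\dagger(H_A+p)^{-1}c(p)|A\rangle\,dp=\frac{\lambda^2a_\sigma^A}{2\pi}.$$

The derivatives of the resolvents come from $\tilde Q_\sigma$, and those of $c(p)$ from $D_\sigma$. This holds for every unit vector in the range of $P_0$, where $\bar Y=-1+O(\lambda^3)$. Hence $n_\sigma=Q^A_\sigma+\lambda^2a^A_\sigma/2\pi+o(\lambda^2)$ in norm, and (4) gives (5). Phase $B$ is treated in the same way, which completes the proof.

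Expression (5) is the elastic cotunneling conductance [16]. Here it remains valid right up to the degeneracy point, so the conductance has a step whenever the two valleys give different values.

For $k\le2$ the condition $x>1$ is equivalent to $|\Delta S_z|>1/2$. It cannot be dropped, since a noninteracting level has $|\Delta S_z|=1/2$ and fills continuously through a resonance. The pair tunneling of [4] has $q=(1,1)$ and $k=1$, and so lies exactly at $x=1$. The case $k=2$ covers the charge jump for arbitrary couplings to two single-mode leads. We have not obtained the conductance for nonproportional couplings, nor treated $|\Delta S_z|=3/2$ with three or more channels. The level scheme of the isolated box is an input, supplied for specific boxes by calculations such as [1,2].

In summary, the quenching of a conductance peak by the spin selection rule persists at finite coupling, with all correlations between the box and the leads included. At zero temperature the two valleys are separated by a first-order transition. The charge jumps by almost one electron, and the conductance stays at the cotunneling level on both sides and at the transition itself.

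**References**

[1] J. J. Palacios, L. Martin-Moreno and C. Tejedor, Europhys. Lett. **23**, 495 (1993).

[2] D. Weinmann, W. Häusler and B. Kramer, Phys. Rev. Lett. **74**, 984 (1995); H. Imamura, H. Aoki and P. A. Maksym, Phys. Rev. B **57**, R4257 (1998).

[3] A. K. Hüttel *et al.*, Europhys. Lett. **62**, 712 (2003).

[4] A. Taraphder and P. Coleman, Phys. Rev. Lett. **66**, 2814 (1991); J. Koch, E. Sela, Y. Oreg and F. von Oppen, Phys. Rev. B **75**, 195402 (2007).

[5] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. W. Anderson, G. Yuval and D. R. Hamann, Phys. Rev. B **1**, 4464 (1970).

[6] L. Borda, G. Zaránd and D. Goldhaber-Gordon, cond-mat/0602019; M. Goldstein, R. Berkovits and Y. Gefen, arXiv:0908.3591; X. Wang and A. J. Millis, arXiv:0909.3120.

[7] D. E. Logan, C. J. Wright and M. R. Galpin, arXiv:0906.3169.

[8] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985).

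[9] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[10] D. C. Langreth, Phys. Rev. **150**, 516 (1966).

[11] L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996); J. Keeling, I. Klich and L. S. Levitov, Phys. Rev. Lett. **97**, 116403 (2006).

[12] A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10**, 1 (1987), for the implementers and the current algebra; H. Araki, Publ. RIMS **6**, 385 (1970), for the duality that localizes them.

[13] M. V. Wickerhauser, C. R. Acad. Sci. Paris **316**, 423 (1993).

[14] J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[16] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **65**, 2446 (1990).
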